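\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{opr}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\proof}{{\rm\bf Proof. }}

\title{The Variance of the Spectrum of Superisolated and L\^e--Yomdin Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hertling conjectured that the variance of the spectrum of an isolated hypersurface singularity is at most one twelfth of the distance between its extreme spectral numbers. We study L\^e--Yomdin surface singularities $f_d+f_{d+k}+\cdots$. They include all superisolated singularities and are in general degenerate with respect to their Newton polyhedra.

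We express the difference between the two sides of the inequality through the singular points of the plane curve $C=\{f_d=0\}$. We then prove the conjecture for all $d\geq 3$ and $k\geq 1$, provided that no point of $C$ has both log canonical threshold less than $3/d$ and Milnor number greater than $(d-3)(d-6)$. The case of a curve with such a point is not settled in general.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $f:({\bf C}^n,0)\to({\bf C},0)$ have an isolated critical point with Milnor number $\mu$. The monodromy and the mixed Hodge structure on the vanishing cohomology define the {\em spectrum} ${\rm Sp}(f)$, see \cite{St}. It consists of rational numbers
\[ 0<\alpha_1\leq\cdots\leq\alpha_\mu<n,\qquad \alpha_i+\alpha_{\mu+1-i}=n. \]
Hertling \cite{He} proposed an upper bound for their variance. For surface singularities it reads as follows.

\begin{conj}\label{conj}
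If $n=3$, then
\[ \frac1\mu\sum_{i=1}^{\mu}\Big(\alpha_i-\frac32\Big)^2\leq\frac{\alpha_\mu-\alpha_1}{12}. \]
\end{conj}

Equality holds for quasi-homogeneous singularities \cite{He,Di}. The analogous inequality for $n=2$ was proved by M.~Saito for irreducible germs \cite{Sa3}. Br\'elivet proved it first for Newton non-degenerate germs \cite{Br1} and then for all germs \cite{Br2}. By the Thom--Sebastiani formula, this gives \ref{conj} for the functions $g(x,y)+z^r$. Higher moments and further examples are discussed in \cite{BH}.

We consider a class of surface singularities which is not covered by these results.

\begin{opr}
{\rm Let $f=f_d+f_{d+k}+\cdots$ be the expansion of $f\in{\bf C}\{x,y,z\}$ in homogeneous forms, where $d\geq3$ and $k\geq1$. We call $f$ a {\em L\^e--Yomdin singularity of type $(d,k)$} if the curve $C=\{f_d=0\}\subset{\bf P}^2$ is reduced and $f_{d+k}$ does not vanish at any singular point of $C$. If $k=1$, then $f$ is called {\em superisolated}.}
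\end{opr}

Every reduced plane curve of degree $d\geq3$ occurs as $C$. Superisolated singularities were introduced by Luengo to show that $\mu$-constant strata can be singular \cite{Lu}. They have since given counterexamples to several other conjectures \cite{LMN}, so they are a natural test for \ref{conj}.

For a singular point $p\in C$, let $\mu_p$ be the Milnor number of $C$ at $p$, and let $c_p$ be its log canonical threshold.

\begin{theo}\label{main}
Let $f$ be a L\^e--Yomdin singularity of type $(d,k)$, and let $s$ be the number of singular points of $C$. Assume that every singular point $p\in C$ satisfies at least one of the conditions
\[ c_p\geq\frac3d,\qquad\qquad \mu_p\leq(d-3)(d-6). \]
Then
\begin{equation}\label{eq.main}
\frac1\mu\sum_{i=1}^{\mu}\Big(\alpha_i-\frac32\Big)^2\leq\frac{\alpha_\mu-\alpha_1}{12}-\frac{ks}{6d(d+k)\mu}.
\end{equation}
In particular, Conjecture {\rm \ref{conj}} holds for $f$, and the inequality is strict if $C$ is singular.
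\end{theo}

\begin{rem}
{\rm The theorem puts no restriction on the number of singular points, on their Newton polygons, or on their numbers of Puiseux pairs. One always has $\mu_p\leq(d-1)^2$, so in large degree it excludes only curves having a single point of nearly maximal Milnor number. We do not prove \ref{conj} for all of these curves, nor for arbitrary surface singularities. Some hypothesis is needed for the stronger inequality (\ref{eq.main}), see \ref{ex.eq}.}
\end{rem}

\subsection{Outline of paper}

Section 2 deals with germs of plane curves. Br\'elivet \cite{Br2} computed their variance from the splice diagram. We need a quantitative form of his inequality, with a separate contribution from each rupture vertex of the resolution graph (\ref{local}). We derive it from the Riemann--Roch theorem.

In section 3 we apply Steenbrink's formula for the spectrum of a L\^e--Yomdin singularity. It gives an identity (\ref{identity}) which contains, besides the variances of the germs $(C,p)$, an arithmetic term depending on $d$. This term can be negative, so Br\'elivet's inequality alone does not suffice.

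In section 4 we estimate the arithmetic term one vertex at a time, prove \ref{main}, and give examples.

\section{Plane curve singularities}

\subsection{The resolution graph}

Let $(C,p)=\{g=0\}$ be a reduced singular germ of a plane curve, and let $\pi$ be its minimal embedded resolution. For an ordinary double point we take $\pi$ to be one blow-up. Let $E_i$ $(i\in I)$ be the exceptional curves, and let $E_i$ $(i\in S)$ be the branches of the strict transform. Write
\[ F=\pi^*C=\sum m_iE_i,\qquad K=K_\pi=\sum(\nu_i-1)E_i,\qquad \lambda_i=\nu_i/m_i. \]
Then $m_i=\nu_i=1$ for $i\in S$, and $m_i,\nu_i\geq2$ for $i\in I$. Moreover, $c_p=\min\lambda_i$.

The dual graph is a tree with vertex set $I\cup S$. For $i\in I$, let $\delta_i$ be the valency of $i$ and put $e_i=-E_i^2$. The equality $F\cdot E_i=0$ and the adjunction formula give
\begin{equation}\label{rel}
e_im_i=\sum_{j\sim i}m_j,\qquad e_i\nu_i=\sum_{j\sim i}\nu_j-(\delta_i-2).
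\end{equation}
Eliminating $e_i$, we get
\begin{equation}\label{two}
\sum_{j\sim i}\big(1-(\nu_j-\lambda_im_j)\big)=2.
\end{equation}

\begin{opr}
{\rm A vertex $v\in I$ is a {\em rupture vertex} if $\delta_v\geq3$. A {\em dead branch} at $v$ is a path $v=i_0,i_1,\ldots,i_l$ in $I$ whose inner vertices have valency $2$ and whose last vertex has valency $1$. We denote by $\rho_v$ the number of edges at $v$ which lie in no dead branch.}
\end{opr}

Rupture vertices exist unless $p$ is an ordinary double point. When they exist, the edges outside the dead branches split into {\em live chains}. Each live chain has inner vertices of valency $2$ and joins a rupture vertex either to another rupture vertex or to a vertex of $S$.

On a dead branch one has $e_{i_j}\geq2$ for $j\geq1$, by minimality. Define integers
\[ q_{l+1}=0,\qquad q_l=1,\qquad q_{j-1}=e_{i_j}q_j-q_{j+1}. \]
We call $q=q_0\geq2$ the {\em determinant} of the branch. The symbol $\sum_q$ will denote a sum over the dead branches at a given rupture vertex.

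\begin{lem}\label{dead}
On a dead branch one has
\[ m_{i_j}=q_jm_v/q,\qquad q_j\nu_{i_{j+1}}-q_{j+1}\nu_{i_j}=1\quad(0\leq j<l). \]
Moreover, $m_{i_l}=m_v/q$, $\gcd(q,\nu_v)=1$, $\nu_v\geq q+1$, and $\nu_{i_1}-\lambda_vm_{i_1}=1/q$.
\end{lem}

\proof Extend the sequences $m_{i_j}$ and $\nu_{i_j}$ to $j=l+1$ by the values $0$ and $1$. By (\ref{rel}), both satisfy the recursion defining $q_j$. This gives the formulas for $m_{i_j}$. It also shows that $q_j\nu_{i_{j+1}}-q_{j+1}\nu_{i_j}$ is independent of $j$, and its value at $j=l$ is $1$. The case $j=0$ gives the coprimality and the last formula. Finally, the sequence $\nu_{i_j}-q_j$ equals $1$ at $j=l+1$ and is at least $1$ at $j=l$. Since $e_{i_j}\geq2$, it does not decrease as $j$ decreases. \hfill$\Box$
\medskip

We recall two known properties of the graph.

\begin{prop}\label{graph}
Assume that $p$ is not an ordinary double point.

{\rm (i) (Veys \cite{Ve})} The vertices at which $\lambda$ is minimal span a connected subgraph, and $\lambda$ increases strictly along every path leading away from it.

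{\rm (ii) (see \cite{EN})} A rupture vertex has at most two dead branches, and at most one rupture vertex has two. Such a vertex $v$ is the divisor of a weighted blow-up in suitable local coordinates. The two determinants $q',q''$ are the coprime weights, and $\nu_v=q'+q''$.
\end{prop}

For a rupture vertex $v$, put $\varepsilon_v=1$ if $\lambda_v>c_p$ and $\varepsilon_v=0$ otherwise. By \ref{graph}(i), $\varepsilon_v$ is the number of neighbours of $v$ with a smaller value of $\lambda$.

\begin{coro}\label{order}
If $\varepsilon_v=1$, then $\rho_v\geq2$. Every rupture vertex satisfies $\lambda_v\leq1$.
\end{coro}

\proof In the sum (\ref{two}), a neighbour with smaller $\lambda$ contributes more than $1$. A dead branch contributes $1-1/q$, which lies in $[1/2,1)$. Hence a vertex with $\varepsilon_v=1$ has at most one dead branch, and so $\rho_v\geq2$.

Such a vertex is therefore the start of a live chain along which $\lambda$ increases. Following such chains we reach $S$, where $\lambda=1$. If $\varepsilon_v=0$, then $\lambda_v=c_p\leq1$. \hfill$\Box$

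\subsection{Moments of the spectrum}

Let $\beta$ run over the $\mu_p$ spectral numbers of $g$. They lie in $(0,2)$ and are symmetric about $1$. Put $B_2(x)=x^2-x+1/6$, and let $\{x\}$ be the fractional part of $x$.

\begin{opr}
{\rm For an integer $d\geq1$ and a real number $c$, put
\[ \sigma_p(d)=6\sum_\beta B_2(\{d\beta\}),\qquad H_p(c)=(1-c)\mu_p-6\sum_\beta(\beta-1)^2. \]}
\end{opr}

Br\'elivet's theorem is the inequality $H_p(c_p)\geq0$.

\begin{prop}\label{sigma}
One has
\[ \mu_p=1+\sum_{i\in I}(\delta_i-2)m_i,\qquad \sigma_p(d)=1+\sum_{i\in I}(\delta_i-2)\frac{\gcd(d,m_i)^2}{m_i}. \]
\end{prop}

\proof By A'Campo's formula \cite{AC}, the numbers $e^{2\pi\sqrt{-1}\beta}$ are the roots of
\[ (t-1)\prod_{i\in I}(t^{m_i}-1)^{\delta_i-2}. \]
It remains to use the identity $6\sum_{l=0}^{m-1}B_2(\{dl/m\})=\gcd(d,m)^2/m$. \hfill$\Box$
\medskip

In what follows, $\sum_{ij}$ is a sum over the edges of the graph, and $g_{ij}=\gcd(m_i,m_j)$.

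\begin{prop}\label{variance}
One has
\[ 6\sum_\beta(\beta-1)^2=\mu_p-\sum_{i\in I}(\delta_i-2)\Big(\nu_i-\frac1{m_i}\Big)-\sum_{ij}\frac{g_{ij}^2}{m_im_j}. \]
\end{prop}

\proof We first compute $P=\sum_{\beta<1}(1-\beta)$, the spectral genus of Eriksson and Freixas i Montplet \cite{EF}.

For $0<t<1$, the number $h(t)$ of spectral numbers $\beta\leq t$ is the colength of the multiplier ideal $\pi_*{\cal O}(K-L)$, where $L=\lfloor tF\rfloor$, see \cite{Bu}. The divisor $L$ is exceptional. By local vanishing \cite{La} and the Riemann--Roch theorem,
\[ h(t)=\chi({\cal O}_L(K))=\tfrac12L\cdot(K-L). \]
Let $R=\sum_{i\in I\cup S}E_i$ and $x_i=\{tm_i\}$. We have $(K+R)\cdot E_i=\delta_i-2$ for $i\in I$, and $L\cdot F=0$. Hence
\[ 2h(t)=\sum_{i\in I}(\delta_i-2)\lfloor tm_i\rfloor-L\cdot\sum_{i\in I\cup S}(1-x_i)E_i. \]
By the first relation in (\ref{rel}), the last intersection number equals
\[ \sum_{ij}m_im_j\Big(\frac{x_i}{m_i}-\frac{x_j}{m_j}\Big)\Big(\frac{1-x_i}{m_i}-\frac{1-x_j}{m_j}\Big). \]
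We have $P=\int_0^1h\,dt$, and
\[ \int_0^1x_i(1-x_i)\,dt=\frac16,\qquad \int_0^1x_i(1-x_j)\,dt=\frac14-\frac{g_{ij}^2}{12m_im_j}. \]
Put $a=|I|$ and $r=|S|$. The graph has $a+r-1$ edges, and $\sum_{i\in I}(\delta_i-2)=r-2$. Therefore
\begin{equation}\label{P}
12P=3\mu_p+3a-\sum_{ij}\Big(\frac{m_i}{m_j}+\frac{m_j}{m_i}\Big)-\sum_{ij}\frac{g_{ij}^2}{m_im_j}.
\end{equation}

Let $\tilde C$ be the strict transform. Put $F'=F-\tilde C$, $R'=R-\tilde C$ and $K'=K+R'$. By (\ref{rel}), the first sum in (\ref{P}) equals $\sum e_i+F'\cdot\tilde C$. Since
\[ K^2=-a,\qquad K\cdot R'=\sum(e_i-2),\qquad R'\cdot(K+R')=-2, \]
we have
\[ \sum_{i\in I}(\delta_i-2)\nu_i=K'\cdot(K'+\tilde C)=\sum e_i-3a-2+K'\cdot\tilde C, \]
\[ \mu_p-1=F'\cdot(K'+\tilde C)=F'\cdot\tilde C-K'\cdot\tilde C. \]
Adding these two equalities and substituting in (\ref{P}), we obtain
\[ 12P=2\mu_p-1-\sum_{i\in I}(\delta_i-2)\nu_i-\sum_{ij}\frac{g_{ij}^2}{m_im_j}. \]
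Finally, $(\beta-1)^2=B_2(\{\beta\})-\frac16+|\beta-1|$ for $0<\beta<2$. Thus
\[ 6\sum_\beta(\beta-1)^2=\sigma_p(1)-\mu_p+12P, \]
and we conclude by \ref{sigma}. \hfill$\Box$

\subsection{A lower bound for $H_p(c)$}

\begin{opr}\label{defW}
{\rm For a rupture vertex $v$, with $m=m_v$ and $\nu=\nu_v$, put
\[ W_v=(\rho_v-2)\Big(1-\frac1{m\nu}\Big)+\sum_q\Big(1-\frac1q+\frac{q-1}{m\nu}\Big)-\varepsilon_v\Big(\frac1\nu-\frac1m\Big). \]}
\end{opr}

\begin{lem}\label{W}
{\rm (i)} If $\rho_v\geq2$, then $W_v\geq\frac13\sum_q(1-1/q)\geq0$.

{\rm (ii)} If $\rho_v=1$, then $v$ has two dead branches, and
\[ W_v=1-\frac1{q'}-\frac1{q''}+\frac{q'+q''-1}{m\nu}>0. \]
\end{lem}

\proof (i) If $v$ has no dead branch, then $\rho_v\geq3$, and $W_v\geq1-\frac1{m\nu}-\frac1\nu\geq0$. Otherwise $\nu\geq3$ by \ref{dead}. Then $W_v\geq\sum_q(1-1/q)-1/3$, and the sum is at least $1/2$.

(ii) This follows from \ref{graph}(ii), since $\varepsilon_v=0$ by \ref{order}. \hfill$\Box$

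\begin{theo}\label{local}
If $0<c\leq c_p$, then
\[ H_p(c)\geq\sum_v(\nu_v-cm_v)W_v, \]
where $v$ runs over the rupture vertices.
\end{theo}

\proof For an ordinary double point, $H_p(c)=1-c\geq0$ and the sum is empty. So we may assume that rupture vertices exist.

We use the identity
\[ \sum_{ij}\frac1{\nu_i\nu_j}-\sum_{i\in I}\frac{\delta_i-2}{\nu_i}=1. \]
It says that the local topological zeta function takes the value $1$ at $0$, see \cite{DL}. Combining it with \ref{sigma} and \ref{variance}, we get
\begin{equation}\label{Hc}
H_p(c)=\sum_{i\in I}(\delta_i-2)(\nu_i-cm_i)\Big(1-\frac1{m_i\nu_i}\Big)+\sum_{ij}\Big(\frac{g_{ij}^2}{m_im_j}-\frac c{\nu_i\nu_j}\Big).
\end{equation}
We treat the dead branches and the live chains separately.
\medskip

{\em Dead branches.} Take a dead branch at $v$, and write $m=m_v$, $\nu=\nu_v$. By \ref{dead}, one has $g_{ij}=m/q$ on its edges, and the two sums over these edges telescope:
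\[ \sum\frac{g_{ij}^2}{m_im_j}=\nu_{i_l}-\frac\nu q,\qquad \sum\frac1{\nu_i\nu_j}=\frac q\nu-\frac1{\nu_{i_l}}. \]
The last vertex contributes $-\nu_{i_l}+cm/q+q/m-c/\nu_{i_l}$ to (\ref{Hc}). So the whole branch, without the vertex $v$, contributes
\[ (\nu-cm)\Big(\frac q{m\nu}-\frac1q\Big). \]

{\em Live chains.} By (\ref{rel}), the integer $\theta=m_i\nu_j-m_j\nu_i$ is the same for all consecutive vertices $i,j$ of an oriented live chain. Choose the orientation so that $\theta\geq0$.

If $\theta=0$, then $\lambda_i=\lambda_j$, and $g_{ij}\lambda_i$ is a positive integer. Each edge contributes $(g_{ij}^2\lambda_i^2-c)/(\nu_i\nu_j)\geq0$.

If $\theta>0$, then
\[ \frac\theta{m_im_j}=\lambda_j-\lambda_i,\qquad \frac\theta{\nu_i\nu_j}=\frac1{\lambda_i}-\frac1{\lambda_j}. \]
Consider the function
\[ \varphi(\lambda)=\lambda+\frac c\lambda-1-c=-\frac{(\lambda-c)(1-\lambda)}\lambda. \]
It is non-positive on $[c,1]$. By \ref{order}, this interval contains the values of $\lambda$ at both ends of the chain. Since $g_{ij}\geq1$, a chain from $u$ to $v$ contributes at least
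\[ \frac{\varphi(\lambda_v)-\varphi(\lambda_u)}\theta\geq\varphi(\lambda_v)=-(\nu_v-cm_v)\Big(\frac1{\nu_v}-\frac1{m_v}\Big). \]
This bound is zero if $v\in S$. A rupture vertex $v$ is the end of exactly $\varepsilon_v$ chains with $\theta>0$.
\medskip

Collecting the terms belonging to each rupture vertex $v$, we obtain $(\nu_v-cm_v)W_v$. \hfill$\Box$

\section{L\^e--Yomdin singularities}

\subsection{The spectrum}

Let $f$ be a L\^e--Yomdin singularity of type $(d,k)$. Its Milnor number is
\[ \mu=(d-1)^3+k\sum_p\mu_p, \]
see \cite{LM}. For fixed $f_d$ and $k$, the admissible forms $f_{d+k}$ form a connected set. So $f$ can be joined to $f_d+\ell^{d+k}$, with $\ell$ a general linear form, through singularities with constant Milnor number. By Varchenko's theorem \cite{Va}, these two functions have the same spectrum. It is given by the following result of Steenbrink \cite{St}, which M.~Saito extended to non-homogeneous functions \cite{Sa2}.

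\begin{theo}\label{steen}
For a rational number $\beta$ and an integer $N\geq d$, put
\[ A_N(\beta)=\Big\{\beta+\frac{l-\{d\beta\}}N\ :\ l=1,\ldots,N\Big\}. \]
Then, as multisets,
\[ {\rm Sp}(f)+\sum_\beta A_d(\beta)={\rm Sp}(x^d+y^d+z^d)+\sum_\beta A_{d+k}(\beta), \]
where $\beta$ runs over the spectral numbers of all singular points of $C$.
\end{theo}

From now on we put
\[ c=\min\Big\{\frac3d,\ \min_pc_p\Big\},\qquad \alpha=\frac{3+kc}{d+k}. \]

\begin{lem}\label{alpha}
One has $\alpha_1\leq\alpha$.
\end{lem}

\proof A surface singularity in ${\bf C}^3$ of multiplicity $d\geq3$ is not rational. Hence $\alpha_1\leq1$ by \cite{Sa1}, and $\alpha_1$ is the log canonical threshold of $f$. The blow-up of the origin shows that $\alpha_1\leq3/d$. This settles the case $c=3/d$.

Suppose that $c=c_p=\nu_i/m_i$. Near the point $p$ of the exceptional plane, the pull-back of $f$ has the form
\[ w^d\big(g(u_1,u_2)+w^k\cdot\mbox{unit}\big), \]
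and the Jacobian of the blow-up is $w^2$. Consider the quasi-monomial valuation which equals $k\,{\rm ord}_{E_i}$ on functions of $u_1,u_2$ and gives $w$ the weight $m_i$. Its log discrepancy is $3m_i+k\nu_i$, and its value on $f$ is $(d+k)m_i$. The ratio of these numbers is $\alpha$. \hfill$\Box$

\subsection{A formula for the variance}

Put
\[ H=\frac{(3-2\alpha)\mu}2-6\sum_{i=1}^\mu\Big(\alpha_i-\frac32\Big)^2. \]
Since $\alpha_\mu-\alpha_1=3-2\alpha_1$, Lemma \ref{alpha} gives
\begin{equation}\label{reduce}
\frac1\mu\sum_{i=1}^{\mu}\Big(\alpha_i-\frac32\Big)^2\leq\frac{\alpha_\mu-\alpha_1}{12}-\frac H{6\mu}.
\end{equation}

\begin{theo}\label{identity}
For every L\^e--Yomdin singularity of type $(d,k)$, one has
\[ \frac{d+k}k\,H=(3-dc)\Big(\frac{(d-1)^3}d-\sum_p\mu_p\Big)+\sum_p\Big((d+k)H_p(c)+\frac{\sigma_p(d)}d\Big). \]
\end{theo}

\proof Put $\gamma=\{d\beta\}$. The arithmetic progression $A_N(\beta)$ has mean $\beta+\frac12+(\frac12-\gamma)/N$ and variance $(N^2-1)/(12N^2)$. Hence
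\[ \sum_{x\in A_N(\beta)}\Big(x-\frac32\Big)^2=N(\beta-1)^2+(\beta-1)(1-2\gamma)+\frac N{12}+\frac{B_2(\gamma)}N. \]
The second term does not depend on $N$. The spectrum of $x^d+y^d+z^d$ has $(d-1)^3$ elements and variance $(3-6/d)/12$. So \ref{steen} gives
\[ H=(d-1)^3\Big(\frac3d-\alpha\Big)+k\sum_p\Big(H_p(\alpha)+\frac{\sigma_p(d)}{d(d+k)}\Big). \]
It remains to substitute
\[ \frac3d-\alpha=\frac{k(3-dc)}{d(d+k)},\qquad H_p(\alpha)=H_p(c)-\frac{3-dc}{d+k}\,\mu_p. \]
\hfill$\Box$

\section{The arithmetic term}

Let $v$ be a rupture vertex over a singular point $p\in C$. In this section we write
\[ m=m_v,\qquad \nu=\nu_v,\qquad b=\gcd(d,m), \]
and $b_q=\gcd(d,m/q)$ for a dead branch of determinant $q$. Note that $b_q$ divides both $b$ and $m/q$. By \ref{sigma} and \ref{dead},
\begin{equation}\label{split}
\sigma_p(d)=1+\sum_v\sigma_v,\qquad\mbox{where}\quad \sigma_v=\frac1m\Big((\delta_v-2)b^2-\sum_qq\,b_q^2\Big).
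\end{equation}

\subsection{Vertices with $\lambda_v\geq3/d$}

The term $\sigma_v$ can be very negative only if $b$ is large. But $b$ divides $d\nu-3m$, so in that case $\lambda_v$ is either equal to $3/d$ or far from it. The next proposition makes this precise.

\begin{prop}\label{good}
If $\lambda_v\geq3/d$, then
\[ (d+1)\Big(\nu-\frac{3m}d\Big)W_v+\frac{\sigma_v}d\geq0. \]
\end{prop}

\proof Assume first that $d\nu=3m$. Then $m/b$ is the denominator of $d/m=3/\nu$, so it divides $\nu$. By \ref{dead}, it is prime to every determinant $q$ at $v$. As $q$ divides $m$, it follows that $q$ divides $b$, and
\[ b_q=\frac bq\,\gcd\Big(\frac{qd}b,\frac mb\Big)=\frac bq. \]
Thus
\[ \sigma_v=\frac{b^2}m\Big(\rho_v-2+\sum_q\Big(1-\frac1q\Big)\Big). \]
This is non-negative, because $v$ has two dead branches if $\rho_v=1$.

Now assume that $d\nu>3m$. Then $d\nu-3m\geq b$. Since $W_v\geq0$, it suffices to prove
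\begin{equation}\label{goal}
(d+1)\,b\,W_v+\sigma_v\geq0.
\end{equation}

{\em Case} I: $\rho_v\geq2$. Using $b_q\leq b$ and $b_q\leq m/q$, we get
\[ \sigma_v\geq\sum_q\frac{b^2-q\,b_q^2}m\geq-\sum_q\frac{(q-1)b_q^2}m\geq-b\sum_q\Big(1-\frac1q\Big). \]
So (\ref{goal}) follows from \ref{W}(i).

{\em Case} II: $\rho_v=1$. Here
\[ \sigma_v=\frac{b^2}m-\frac{b_{q'}^2}{m/q'}-\frac{b_{q''}^2}{m/q''}. \]
We claim that $\sigma_v\geq-b$. Since $b_q$ divides both $b$ and $m/q$, we have $b_q^2/(m/q)\leq b/2$ unless $m/q=b$. So the claim is clear except when, say, $m/q'=b$. In that case $b_{q''}=b/q''$, since $q'$ and $q''$ are coprime. Then
\[ \sigma_v=\frac b{q'}-b-\frac b{q'q''}\geq-b. \]

It remains to show that $(d+1)W_v\geq1$. If $\{q',q''\}\neq\{2,3\}$, or if $m=6$, then $W_v\geq3/10$ by \ref{W}(ii). This suffices, as $d\geq3$. Otherwise $\nu=5$ and $m\geq12$. Then $d>3m/5>7$ and $W_v\geq1/6$. \hfill$\Box$

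\begin{coro}\label{goodpoint}
If $c_p\geq3/d$, then
\[ (d+k)H_p(c)+\frac{\sigma_p(d)}d\geq(3-dc)\mu_p+\frac1d. \]
\end{coro}

\proof We have $H_p(c)=H_p(3/d)+(3/d-c)\mu_p$. Now apply \ref{local} with $3/d$ in place of $c$, together with (\ref{split}) and \ref{good}. \hfill$\Box$

\subsection{Vertices with $\lambda_v<3/d$}

\begin{lem}\label{one}
There is at most one point $p\in C$ with $c_p<3/d$.
\end{lem}

\proof Choose a rational number $t<3/d$ which is larger than the thresholds of all such points. Since $t<1$ and $C$ is reduced, the multiplier ideal ${\cal J}(tC)$ defines a finite subscheme $Z\subset{\bf P}^2$, and $Z$ contains these points. The divisor $-K_{{\bf P}^2}-tC$ is ample, so $H^1({\cal J}(tC))=0$ by Nadel's vanishing theorem \cite{La}. Hence the constants surject onto $H^0({\cal O}_Z)$. \hfill$\Box$

\begin{opr}
{\rm If $c_p<3/d$, we put $Q_p=\sum Q_v$, where $v$ runs over the rupture vertices with $\lambda_v<3/d$ and
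\[ Q_v=\max\Big\{0,\ 2-\rho_v+\sum_q(q-1)\Big\}. \]}
\end{opr}

\begin{prop}\label{badpoint}
If $c_p<3/d$, then
\[ (d+k)H_p(c)+\frac{\sigma_p(d)}d\geq\frac1d-(3-dc)Q_p,\qquad Q_p\leq\frac{6(\mu_p-1)}d+3. \]
\end{prop}

\proof By \ref{one}, $c=c_p$. Let $\lambda_v<3/d$. Then $3m-d\nu$ is a positive multiple of $b$, so
\[ 3-dc\geq3-d\lambda_v\geq b/m. \]
Since $b_q\leq b\leq d$, we obtain
\[ \frac{\sigma_v}d\geq-\frac{Q_vb^2}{md}\geq-(3-dc)Q_v. \]
The other rupture vertices are covered by \ref{good}, because $\nu-cm\geq\nu-3m/d$. The first inequality now follows from \ref{local} and (\ref{split}).

For the second inequality, write the formula for $\mu_p$ in \ref{sigma} as
\[ \mu_p-1=\sum_vm_v\eta_v,\qquad \eta_v=\rho_v-2+\sum_q\Big(1-\frac1q\Big)\geq0. \]
If $\lambda_v<3/d$, then $\nu\eta_v\leq3m\eta_v/d$. If $\rho_v\geq2$, then $Q_v\leq\sum_q(q-1)\leq\nu\eta_v$, since $\nu>q$. If $\rho_v=1$, then $\nu=q'+q''$ and
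\[ 2\nu\eta_v+3=2\nu-1-\frac{2q'}{q''}-\frac{2q''}{q'}\geq\nu-1=Q_v. \]
By \ref{graph}(ii), the last case occurs at most once. Summing over $v$, we get the required bound. \hfill$\Box$
\medskip

We can now prove a slightly stronger form of the main result.

\begin{theo}\label{strong}
Assume that either $c_p\geq3/d$ for all $p$, or the point $p$ with $c_p<3/d$ satisfies
\[ \mu_p+Q_p\leq(d-1)(d-2). \]
Then the inequality {\rm (\ref{eq.main})} holds.
\end{theo}

\proof In the first case $3-dc=0$, and \ref{identity} and \ref{goodpoint} give $(d+k)H/k\geq s/d$. In the second case \ref{identity}, \ref{goodpoint} and \ref{badpoint} give
\[ \frac{d+k}k\,H\geq(3-dc)\Big(\frac{(d-1)^3}d-\mu_p-Q_p\Big)+\frac sd\geq\frac sd, \]
because $(d-1)^3/d>(d-1)(d-2)$. It remains to apply (\ref{reduce}). \hfill$\Box$
\bigskip

{\bf Proof of Theorem \ref{main}.} If $c_p<3/d$, then $\mu_p\leq d^2-9d+18$ by assumption. By \ref{badpoint},
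\[ \mu_p+Q_p\leq d^2-3d-33+\frac{102}d<(d-1)(d-2), \]
as $d\geq3$. So \ref{strong} applies. \hfill$\Box$

\subsection{Examples}

\begin{exam}
{\rm The log canonical threshold of a curve at a point is at least the inverse of its multiplicity. So (\ref{eq.main}) holds whenever all singular points of $C$ have multiplicity at most $d/3$.}
\end{exam}

\begin{exam}
{\rm Let $C$ be a union of $d$ distinct lines. There are no dead branches, so all $Q_v$ vanish. If the lines are not all concurrent, then $\mu_p\leq(d-2)^2$ for every $p$, and \ref{strong} applies. If they are concurrent, then $f$ has the same spectrum as the quasi-homogeneous polynomial $f_d(x,y)+z^{d+k}$. Thus Conjecture \ref{conj} holds for every L\^e--Yomdin singularity whose tangent cone is an arrangement of planes.}
\end{exam}

\begin{exam}\label{ex.eq}
{\rm Let $f=y^d+x^{d-1}z+z^{d+k}$. The curve $C$ has one singular point, of type $x^{d-1}+y^d$. Here
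\[ \mu_p=(d-1)(d-2),\qquad 3-dc=\frac{d-2}{d-1},\qquad H_p(c)=0,\qquad \sigma_p(d)=2-d. \]
The two terms in \ref{identity} are $(d-2)/d$ and $-(d-2)/d$, so $H=0$. This agrees with Hertling's equality, since $f$ is quasi-homogeneous. Thus the arithmetic term can cancel the whole positive part of \ref{identity}, and (\ref{eq.main}) does not hold without a restriction on $C$.}
\end{exam}

\end{document}
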